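# The local cohomology theorem by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of the Dwyer–Greenlees–Iyengar local cohomology theorem that covers Gorenstein ring spectra, p-compact groups and compact Lie groups. The Gorenstein property follows by cancelling a dimension, and the duality map is the adjoint of a linear functional. Their hypothesis that the residue field has a unique lift is not needed.

## 1. Statements and previous work

Fix a field $k$. Throughout, $R$ is a commutative augmented $k$-algebra, in the sense of ring spectra, such that

$$\pi_iR=0\ \ (i>0),\qquad \pi_0R=k,\qquad \pi_*R\text{ is Noetherian}.$$

The main example is $R=C^*(X)=C^*(X;k)$, where $\pi_{-i}R=H^i(X)$. All constructions are derived. Write $I=\pi_{<0}R$ and $M^\vee=\operatorname{Hom}_k(M,k)$. A module is *perfect* if it lies in the thick subcategory generated by $R$. It is *bounded below* if $\pi_iM=0$ for $i\ll0$. The *dimension* of a module is the total $k$-dimension of its homotopy.

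Choose homogeneous $x_1,\dots,x_r\in I$ of even degree such that $\pi_*R$ is a finite module over the subalgebra they generate. The squares of a set of algebra generators will do. The local cohomology of $M$ is

$$\Gamma M=M\otimes_R\bigotimes_{i=1}^r\operatorname{fib}\bigl(R\to R[1/x_i]\bigr).$$

**Theorem A.**

1. If some nonzero perfect $R$-module $Q$ satisfies $Q^\vee\simeq\Sigma^mQ$, then $\operatorname{Hom}_R(k,R)\simeq\Sigma^ak$ for some $a$.
2. If $\operatorname{Hom}_R(k,R)\simeq\Sigma^ak$ as $k$-modules, then $\Gamma R\simeq\Sigma^aR^\vee$ as $R$-modules, and there is a strongly convergent spectral sequence
$$E^2_{i,j}=H_I^{-i}(\pi_*R)_j\ \Longrightarrow\ \pi_{i+j-a}R^\vee .$$

**Theorem B.** Let $F\to Y\to X$ be a fibration of nonempty spaces, with $X$ connected and $H^*(X)$ Noetherian. Suppose that:

- $H^*(F)$ is finite-dimensional with top degree $f$, and $\pi_1X$ acts nilpotently on it;
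- $H^*(Y)$ is a Poincaré duality algebra of formal dimension $m$.

Then $R=C^*(X)$ satisfies the hypothesis and conclusions of Theorem A(2), with $a=f-m$.

**Corollary C.** Let $G$ and $d$ be as in one of the following cases.

1. $G$ is a topological group, $H_*(G;k)$ is finite-dimensional with top degree $d$, and either $\pi_0G$ is trivial, or $\operatorname{char}k=p$ and $\pi_0G$ is a finite $p$-group. For $k=\mathbb F_p$ this includes all $p$-compact groups.
2. $G$ is a compact Lie group of dimension $d$ with orientable adjoint representation. This includes all finite groups.

Then $R=C^*(BG)$ satisfies $\operatorname{Hom}_R(k,R)\simeq\Sigma^dk$ and $\Gamma R\simeq\Sigma^dC_*(BG)$. There is a spectral sequence

$$E^2_{i,j}=H_I^{-i}\bigl(H^*(BG)\bigr)_j\ \Longrightarrow\ H_{i+j-d}(BG),$$

where $H^n(BG)$ is placed in degree $-n$. In case 1, $k$ is a perfect $R$-module.

The paper [DGI] does not label a main theorem. We take it to be the local cohomology theorem announced in its introduction, which consists of [DGI, 9.4, 10.2 and 10.3]. These are contained in Theorem A(2), Corollary C(1) and Corollary C(2), respectively. Section 4 checks that our statements imply theirs in their own terminology, and includes their Theorem 4.10.

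### Previous proofs

For finite groups the spectral sequence is due to Greenlees [G1], following Benson and Carlson [BC]. Benson and Greenlees [BG] proved it for compact Lie groups by equivariant topology; see also [G3]. The abstract theorem and the case of $p$-compact groups are due to [DGI].

The simplest proof I know in this generality is that of [DGI], as streamlined in [G2]. The recent accounts [BCHV, §2] and [G4, §2] follow the same method. It passes through the noncommutative ring $\mathcal E=\operatorname{End}_R(k)$ and has three stages.

| Stage | Known proof, with numbers from [DGI] | This paper |
|---|---|---|
| Gorenstein property for $p$-compact groups | Finite-dimensional Hopf algebras are Frobenius; Eilenberg–Moore convergence identifies $\mathcal E$ with $C_*(G)$; the property is Morita invariant (4.17, 4.22, 8.5) | Equation (2) with $Q=k$ |
| Gorenstein property for Lie groups | The first stage for $SU(n)$; a further Eilenberg–Moore argument; Gorenstein ascent (4.18, 8.6–8.10) | Equation (2) with $Q=C^*(U(n)/G)$ |
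| From the Gorenstein property to duality | Prove or assume that $k$ has a unique right $\mathcal E$-action; recover modules from such actions by Morita theory (3.9, 4.10, 6.10) | Take the adjoint of a functional on the lowest homotopy group of $\Gamma R$ |

### What is new

The contribution is the proof in Sections 2 and 3. It treats both classes of groups at once. It never introduces $\mathcal E$, and it uses no Frobenius property of Hopf algebras, Eilenberg–Moore convergence theorem, ascent theorem or equivariant spectra. It also shows that two hypotheses of [DGI, 9.4] can be omitted: uniqueness of the $\mathcal E$-lift, and the "Matlis type" condition. The second was already known to be redundant. No result of [DGI] is assumed.

Several ingredients have precedents:

- Equation (1) is the evaluation isomorphism behind Foxby's theorem on modules of finite projective and injective dimension [Fo]. It also occurs in the proof of ascent in [DGI].
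- Detecting the Gorenstein property by a self-dual finite complex goes back to Avramov and Golod [AG], and such complexes are central to [BC].
- The cell attachment in Lemma 1 is that of [DGI, 3.3], and Lemma 2 is standard [GM].
- The Gorenstein assertion in Theorem B has rational precursors in [FHT, FH].
- Cases in which duality follows automatically from the Gorenstein condition appear in [G2, §18]. Related results for cochain DG algebras are in [J, MW].

## 2. Proof of Theorem A

**Lemma 1.** If $\pi_iM=0$ for $i<n$, then every element of $\pi_nM$ is the image of $1$ under an $R$-linear map $\Sigma^nk\to M$. In particular, a bounded below module with $\operatorname{Hom}_R(k,M)=0$ is zero.

*Proof.* We may take $n=0$. Put $L_0=R$. Given $L_j$, a homogeneous $k$-basis of $\pi_{<0}L_j$ defines a map $P_j\to L_j$, where $P_j$ is a sum of modules $\Sigma^iR$ with $i<0$. Let $L_{j+1}$ be its cofibre.

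Since $\pi_{>0}R=0$ and $\pi_0R=k$, we have $\pi_{\ge0}P_j=0$, and $\pi_{-1}P_j\to\pi_{-1}L_j$ is bijective. So $L_j\to L_{j+1}$ is bijective on $\pi_{\ge0}$ and zero on $\pi_{<0}$. Hence the homotopy of $L=\operatorname{hocolim}L_j$ is $k$, in degree $0$.

If $\pi_{<0}M=0$, every map $P_j\to M$ is null, so every map $R\to M$ extends over $L$. Applying this to the augmentation $R\to k$ shows that $L\simeq k$ under $R$. ∎

**Lemma 2.** Let $M$ be any $R$-module.

1. There is a strongly convergent spectral sequence $E^2_{i,j}=H_I^{-i}(\pi_*M)_j\Rightarrow\pi_{i+j}\Gamma M$.
2. The map $\operatorname{Hom}_R(k,\Gamma M)\to\operatorname{Hom}_R(k,M)$ is an equivalence.
3. $\Gamma R$ is bounded below.

*Proof.* For $S\subseteq\{1,\dots,r\}$, put $x_S=\prod_{i\in S}x_i$. By its definition, $\Gamma M$ has a finite filtration with layers

$$\Sigma^{-s}\bigoplus_{|S|=s}M[1/x_S],\qquad 0\le s\le r.$$

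The layer $s=0$ is the quotient $M$. The $E^1$-page of this filtration is the Čech complex that computes $H_I^*(\pi_*M)$. This gives (1).

If $i\in S$, then $x_i$ acts on $\operatorname{Hom}_R(k,M[1/x_S])$ both as zero and invertibly. That module therefore vanishes, which gives (2).

By (1), statement (3) follows if each $H_I^s(\pi_*R)$ is bounded below. Compute these groups over the polynomial ring on $x_1,\dots,x_r$, over which $\pi_*R$ has a finite resolution by finitely generated free modules. The local cohomology of the polynomial ring is spanned by the monomials with all exponents negative, and these have degree at least $0$. ∎

**Proof of Theorem A(1).** Put $D=\operatorname{Hom}_R(k,R)$ and $V=k\otimes_RQ$. The natural map $D\otimes_RQ\to\operatorname{Hom}_R(k,Q)$ is an equivalence when $Q=R$, and hence whenever $Q$ is perfect. Since $R$ is commutative, its action on $D$ is restricted from the action of $k$ on the source. Thus

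$$\operatorname{Hom}_R(k,Q)\simeq D\otimes_RQ\simeq D\otimes_kV.\tag{1}$$

By adjunction, $\operatorname{Hom}_R(k,Q^\vee)\simeq V^\vee$. The hypothesis $Q^\vee\simeq\Sigma^mQ$ therefore gives

$$V^\vee\simeq\Sigma^mD\otimes_kV.\tag{2}$$

Since $Q$ is perfect, $V$ is finite-dimensional and $Q^\vee$ is bounded below. Since $Q^\vee\ne0$, Lemma 1 shows that $V\ne0$. Taking dimensions in (2) gives $\dim V=\dim D\cdot\dim V$. So $\dim D=1$, that is, $D\simeq\Sigma^ak$ for some $a$. ∎

**Proof of Theorem A(2).** By Lemma 2, $\Gamma R$ is bounded below and $\operatorname{Hom}_R(k,\Gamma R)\simeq\Sigma^ak$. In particular $\Gamma R\neq0$. Let $n$ be the lowest degree in which it has homotopy. Lemma 1 gives an $R$-linear map

$$u:\Sigma^nk\to\Gamma R$$

that is nonzero on homotopy. It is a nonzero element of $\pi_n\operatorname{Hom}_R(k,\Gamma R)$, so $n=a$.

Because $k$ is a field, $u$ has a $k$-linear retraction $\lambda:\Gamma R\to\Sigma^ak$. The adjoint of $\lambda$ is an $R$-linear map

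$$\varphi:\Gamma R\to\operatorname{Hom}_k(R,\Sigma^ak)=\Sigma^aR^\vee .$$

Since $\lambda$ factors through $\varphi$, we have $\varphi u\ne0$. So $\operatorname{Hom}_R(k,\varphi)$ is a nonzero map between two copies of $\Sigma^ak$, and is an equivalence.

The fibre of $\varphi$ is thus killed by $\operatorname{Hom}_R(k,-)$. It is bounded below, because $\Gamma R$ and $R^\vee$ are. By Lemma 1 it is zero, so $\varphi$ is an equivalence. The spectral sequence is that of Lemma 2(1). ∎

## 3. Spaces and groups

**Proof of Theorem B.** Put $R=C^*(X)$ and $Q=C^*(Y)$. The fundamental class of $Y$ is an element of $\pi_mQ^\vee$. It defines a $Q$-linear, hence $R$-linear, map $\Sigma^mQ\to Q^\vee$. Poincaré duality says that this map is an equivalence.

We claim that $Q$ is perfect and that $k\otimes_RQ\simeq C^*(F)$. Let $\mathcal L$ be a local system of $k$-module spectra on $X$, that is, a functor from the $\infty$-groupoid $X$ to $k$-modules. Its homotopy limit $C^*(X;\mathcal L)$ is an $R$-module. Restriction to the base point $x$ gives a natural map

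$$k\otimes_RC^*(X;\mathcal L)\to\mathcal L_x .$$

Call $\mathcal L$ *good* if $C^*(X;\mathcal L)$ is perfect and this map is an equivalence. The constant system $k$ is good. Both sides are exact in $\mathcal L$, so shifts and extensions of good systems are good.

Now let $\mathcal L$ be the system of cochains on the fibres of $Y\to X$. Then $C^*(X;\mathcal L)=Q$ and $\mathcal L_x=C^*(F)$. The Postnikov filtration of $\mathcal L$ is finite, and its layers are shifts of the $\pi_1X$-representations $H^i(F)$. By hypothesis, each of these has a finite filtration with trivial one-dimensional quotients. Hence $\mathcal L$ is good, which proves the claim.

Theorem A(1) now applies, and (2) reads

$$C^*(F)^\vee\simeq\Sigma^{m+a}C^*(F).$$

The highest nonzero homotopy group is in degree $f$ on the left and in degree $m+a$ on the right. So $a=f-m$. ∎

To apply Theorem B to $BG$, we need its Noetherian hypothesis. We use the same published input as [DGI]:

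> For $G$ as in Corollary C, $H^*(BG;k)$ is a finitely generated $k$-algebra.

For compact Lie groups this is Venkov's theorem [V]; see also [Q, §2]. In case 1 with characteristic $p$, it is the Dwyer–Wilkerson theorem for $p$-compact groups [DW], applied to the $p$-completion of $BG$. In case 1 with characteristic $0$, it is the classical theorem of Hopf and Borel [Bo]. Extension of scalars passes from the prime field to $k$.

**Proof of Corollary C.** Since $H^*(BG)$ has finite type, $R^\vee\simeq C_*(BG)$.

*Case 1.* Apply Theorem B to $G\to EG\to BG$. Here $m=0$ and $f=d$. The group $\pi_1BG=\pi_0G$ acts nilpotently on $H^*(G)$, because it is either trivial or a finite $p$-group acting in characteristic $p$. The proof of Theorem B also shows that $k\simeq C^*(EG)$ is perfect.

*Case 2.* Embed $G$ in a unitary group $U$, and apply Theorem B to

$$U\to U\times_GEG\to BG .$$

Since $U$ is connected, translations act trivially on $H^*(U)$. The total space is equivalent to the closed manifold $U/G$, whose tangent bundle is $U\times_G(\mathfrak u/\mathfrak g)$. The group $G$ preserves the orientation of $\mathfrak u$ because $U$ is connected, and that of $\mathfrak g$ by hypothesis. So $U/G$ is orientable and satisfies Poincaré duality. The shift is $\dim U-\dim U/G=d$. ∎

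This completes the proof of the local cohomology theorem.

## 4. Translation into the language of [DGI]

The results above do not depend on this section. Its arguments are known, and we include them so that the statements of [DGI] are recovered without appeal to that paper.

Write $\operatorname{thick}(W)$ and $\operatorname{Loc}(W)$ for the thick and localizing subcategories generated by $W$. Put $\mathcal E=\operatorname{End}_R(k)$, and consider the adjoint functors $T=-\otimes_{\mathcal E}k$ and $H=\operatorname{Hom}_R(k,-)$. The terminology of [DGI] is as follows.

- $R\to k$ is *small* if $k$ is perfect. It is *proxy-small* if there is a perfect $K\in\operatorname{thick}(k)$ with $k\in\operatorname{Loc}(K)$.
- $\operatorname{Cell}_kM\to M$ is a map from an object of $\operatorname{Loc}(k)$ that $H$ sends to an equivalence.
- $R\to k$ is *Gorenstein of shift $a$* if $HR\simeq\Sigma^ak$ and $HR$ is *of Matlis type*, meaning that the unit $HR\to HTHR$ is an equivalence.

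**Proposition 3** (compare [DGI, 9.3]). The map $R\to k$ is proxy-small, and $\Gamma M\simeq\operatorname{Cell}_kM$ for every $M$.

*Proof.* Put $K(x)=\operatorname{fib}(x:R\to\Sigma^{-|x|}R)$ and $K=\bigotimes_iK(x_i)$. Then $K$ is perfect. The module $\pi_*K$ is finitely generated and killed by every $x_i^2$, so it is finite-dimensional.

By Lemma 1, every nonzero finite-dimensional module receives a map from a shift of $k$ whose cofibre has smaller dimension. By induction, $K\in\operatorname{thick}(k)$.

Next, $\operatorname{fib}(R\to R[1/x])=\operatorname{hocolim}_jK(x^j)$, and $K(x^j)\in\operatorname{thick}(K(x))$ by the octahedral axiom. Hence

$$\Gamma M\in\operatorname{Loc}(K\otimes_RM)\subseteq\operatorname{Loc}(K)\subseteq\operatorname{Loc}(k).$$

Together with Lemma 2(2), this identifies $\Gamma M$ with $\operatorname{Cell}_kM$. Taking $M=k$ gives $k\simeq\Gamma k\in\operatorname{Loc}(K)$. ∎

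The next statement holds for any ring spectrum $R$ and any $R$-module $k$. The first paragraph of the proof follows [G2, §6].

**Proposition 4** ([DGI, 4.10]). Suppose that $k$ is proxy-small, with $K$ as in the definition. Then:

1. the counit $THM\to M$ is $\operatorname{Cell}_kM\to M$, and it is an equivalence for $M\in\operatorname{Loc}(k)$;
2. every $HM$ is of Matlis type;
3. $\operatorname{Loc}(k)$, $\operatorname{Loc}(HK)$ and the derived category of right $\operatorname{End}_R(K)$-modules are equivalent.

*Proof.* The composition map

$$HM\otimes_{\mathcal E}\operatorname{Hom}_R(W,k)\to\operatorname{Hom}_R(W,M)$$

is an equivalence for $W=k$, and hence for $W=K$. Since $K$ is perfect, the map for $W=K$ is $\operatorname{Hom}_R(K,-)$ applied to the counit. Since $k\in\operatorname{Loc}(K)$, the functor $H$ also sends the counit to an equivalence.

The image of $T$ lies in $\operatorname{Loc}(k)$, and $H$ detects zero objects there. This proves (1), and the triangle identity gives (2).

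The module $HK$ lies in $\operatorname{thick}(\mathcal E)$, so it is compact. By (1), $THK\simeq K$, and by adjunction $T$ induces an equivalence $\operatorname{End}_{\mathcal E}(HK)\simeq\operatorname{End}_R(K)$. Now consider $T$ restricted to $\operatorname{Loc}(HK)$, and the functor $-\otimes_{\operatorname{End}_R(K)}K$. Both are exact and preserve coproducts. Each sends a compact generator to the compact generator $K$ of $\operatorname{Loc}(k)$, and induces an equivalence on its endomorphisms. So both are equivalences onto $\operatorname{Loc}(k)$. ∎

For the algebras $R$ of Section 1, it follows that $\operatorname{Hom}_R(k,R)\simeq\Sigma^ak$ is exactly the Gorenstein condition of [DGI], and that $\Gamma R=\operatorname{Cell}_kR$. In Corollary C, the map $C^*(BG)\to k$ is therefore proxy-small and Gorenstein of shift $d$ in their sense, and it is small in case 1.
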